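\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\F{{\cal F}}
\def\eps{\varepsilon}

\begin{document}
\title{\bf Convex ordering and universality of the hyper-rough Heston model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study non-negative stochastic Volterra equations whose kernels approximate the fractional kernel with Hurst index $H\in(-\frac12,0]$, which is not square integrable. For the square-root diffusion coefficient, the integrated solutions are known to converge to the hyper-rough Heston process. We prove that general non-linear coefficients lead to the same process. The coefficients may change arbitrarily along the approximation, subject to a growth bound and a non-degeneracy bound, neither of which can be dropped. In the limit, all that remains of them is one constant. Within this class, non-affine Volterra models therefore exist only for $H>0$. The proof rests on convex ordering: the lack of square integrability turns the quadratic variation into a convex functional of the solution, propagation of convexity makes its mean a convex function of the input, and an oscillation argument shows that this function is linear.
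\end{abstract}

\section*{Introduction}

In many rough volatility models, the spot variance solves a stochastic Volterra equation
\begin{equation}\label{eq:intro}
X_t=x_0+\int_0^tK(t-s)\big(\lambda(m-X_s)\,ds+\sigma(X_s)\,dW_s\big),\qquad K(t)=\frac{t^{H-\frac12}}{\Gamma(H+\frac12)}.
\end{equation}
When $H>0$, the kernel is square integrable and different functions $\sigma$ give different models. When $H\le0$, the stochastic integral is not defined. This range is nevertheless important. It arises in scaling limits of order flows, where the square-root law of market impact corresponds to $H=0$ (see~\cite{JR}). Negative values of $H$ are also used in calibration, together with a regularized kernel such as $K(\cdot+\eps)$ (see~\cite{AJDC,AJL}).

For $\sigma(x)=\sqrt{cx}$, the regularization can be removed. The bracket of $M=\int\sigma(X)dW$ is then $c\int X\,dt$, so that \eqref{eq:intro} becomes a closed equation for $\int X\,dt$ which only requires an integrable kernel. Its solution is the {\em hyper-rough Heston process} of~\cite{JR,AJ} (see~\cite{AJAS,Zit} for recent developments). This construction depends on the affine form of $\sigma^2$. It leaves open whether other coefficients give other models when $H\le 0$.

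\smallskip
Convex ordering turns out to be the right tool for this question. It was developed for Volterra equations by Jourdain and Pag\`es~\cite{JP}. For square integrable kernels and convex $|\sigma|$, they showed that the expectation of a convex functional is convex in the starting value and increases with $|\sigma|$. We use these two properties for a smaller class of functionals, for which $\sigma$ need not be convex, and we prove that {\em general coefficients give nothing but the hyper-rough Heston process}. Here is a special case of Theorems~\ref{thm:main} and~\ref{thm:limit}. Let $-\frac12<H<0$, $\frac12\le\gamma<1$, $\eta>0$ and
\[
X^\eps_t=x_0+\int_0^tK(t-s+\eps)\big(\lambda(m-X^\eps_s)\,ds+\eta\,\eps^{H(1-2\gamma)}(X^\eps_s)^\gamma dW_s\big).
\]
Then $\int_0^\cdot X^\eps_tdt$ converges in distribution, as $\eps\to0$, to the hyper-rough Heston process with a parameter $c=c(H,\gamma,\eta)\in(0,+\infty)$. The general theorem includes $H=0$, all completely monotone regularizations satisfying $({\cal K})$ below, and coefficients which oscillate on every scale.

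\smallskip
The strategy has three steps. First, the squared kernel, once normalized, converges to a Dirac mass. Hence the bracket of $M$ is close to a multiple of $\int X^2dt$, a convex functional whatever $\sigma$ is. Second, propagation of convexity shows that its mean is a directionally convex function of the input of the equation. Third, at a small time scale the mass of $X$ sits at heights whose order does not depend on the input. Together with convexity, this forces the largest and the smallest slopes of that function to coincide. No duality, moment closure or uniform modulus of continuity is used.

\smallskip
The closest earlier results concern spatial models. Super-Brownian limits were obtained for the voter model in~\cite{CDP} and for certain interacting diffusions in~\cite{CK}. Attraction to the square-root coefficient was proved in~\cite{BCGH} for the renormalization map of hierarchical mean-field diffusions, which acts on functions of one variable. In a weak coupling regime, the non-linear stochastic heat equation in dimension $d\ge2$ has been analyzed through effective coefficients in~\cite{GL,DG}. The mechanism by which we propagate convexity is due to Cox, Fleischmann and Greven~\cite{CFG} and appears for scalar diffusions in~\cite{JP2}. The contribution of this paper is the universality theorem and the passage from convexity to linearity.

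Section~\ref{sec:main} states the results and applies them to power-law volatility models. Section~\ref{sec:cvx} proves the convex ordering by means of a splitting scheme. Section~\ref{sec:est} contains the a priori estimates and Section~\ref{sec:lin} the passage from convexity to linearity. The proofs are completed in Section~\ref{sec:proofs}.

\medskip
\noindent{\sc Notation} $\bullet$ $*$ denotes convolution on $\R_+$ and $|\nu|$ the total variation of a measure $\nu$.

\noindent$\bullet$ $\|\cdot\|_p$ is the norm of $L^p(\P)$, and $(\F_t)$ is the filtration of the Brownian motion $W$.

\noindent$\bullet$ For a continuous function $Y$ and an interval $I=[u,v]$, we write $Y(I)=Y_v-Y_u$.

\noindent$\bullet$ Spaces of continuous paths carry the topology of locally uniform convergence.

\section{Universality of the hyper-rough limit: main results}\label{sec:main}
\subsection{Regularized Volterra processes and their sources}

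We fix $H\in(-\frac12,0]$, $\alpha=H+\frac12$, $K(t)=t^{\alpha-1}/\Gamma(\alpha)$, $x_0>0$ and $\lambda,m\ge0$. We consider kernels $K_n$ such that
\[
({\cal K})\qquad K_n(t)=\int_{\R_+}e^{-zt}\chi_n(dz),\quad 0<\int(1+z)\chi_n(dz)<+\infty,\quad K_n\to K\mbox{ in }L^1_{loc}(\R_+).
\]
Shifted kernels and the multifactor approximations of~\cite{AJEE} are examples. Let $q_n$ be positive numbers such that $q_n\sim\int_0^1K_n^2$. Since $H\le 0$, $q_n\to+\infty$.

A function $\sigma:\R_+\to\R_+$ is called {\em admissible} if $\sigma(0)=0$ and $|\sigma(x)-\sigma(y)|\le C(|x-y|^{1/2}+|x-y|)$ for some $C$. It is extended by $0$ to $\R_-$. For admissible functions $\sigma_n$, with no restriction on the constants $C=C_n$, we study
\begin{equation}\label{eq:Xn}
X^n_t=x_0+\int_0^tK_n(t-s)\big(\lambda(m-X^n_s)\,ds+\sigma_n(X^n_s)\,dW_s\big).
\end{equation}

By~\cite[Theorem 5.5.4]{GLS}, there is a locally integrable completely monotone function $\Pi_n$ such that $a_nK_n+\Pi_n*K_n=1$, where $a_n=1/K_n(0)$. Differentiating this identity gives $\Pi_n(0)=-K_n'(0)/K_n(0)^2<+\infty$. Set $\pi_n=-\Pi_n'\ge0$ and $\beta_n=\lambda+\Pi_n(0)$. After convolution with $a_n\delta_0+\Pi_n$, Equation~\eqref{eq:Xn} is equivalent to
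\begin{equation}\label{eq:source}
a_nX_t=\nu([0,t])+\int_0^t(\pi_n*X-\beta_nX)(s)\,ds+\int_0^t\sigma_n(X_s)\,dW_s
\end{equation}
with $\nu=x_0a_n\delta_0+(x_0\Pi_n(t)+\lambda m)dt$. More generally, we call {\em source} any non-negative locally finite measure of the form $\nu=\nu(\{0\})\delta_0+f(t)dt$. Let $R_n$ solve $R_n=K_n-\lambda K_n*R_n$. The following facts are standard (compare~\cite{Alf,CF}) and are checked in Appendix~\ref{app}.

\begin{Proposition}\label{prop:basic}
For every source $\nu$, Equation~\eqref{eq:source} has a unique strong solution $X^{n,\nu}$. It is non-negative and has locally bounded moments of all orders.

\noindent$(a)$ $X^{n,\nu}$ is pathwise non-decreasing in $\nu$ and, for fixed $\nu$, non-increasing in $\lambda$.

\noindent$(b)$ One has $0\le R_n\le K_n$ and $X^{n,\nu}_t=R_n*\nu(t)+\int_0^tR_n(t-s)\sigma_n(X^{n,\nu}_s)dW_s$.

\noindent$(c)$ Given $\F_u$, the process $X^{n,\nu}_{u+\cdot}$ is distributed as the solution with source
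\begin{equation}\label{eq:state}
\nu_u(ds)=a_nX^{n,\nu}_u\delta_0(ds)+\Big(f(u+s)+\int_0^u\pi_n(u+s-r)X^{n,\nu}_r\,dr\Big)ds.
\end{equation}
\end{Proposition}

\subsection{Convex ordering without convexity of the diffusion coefficient}

\begin{Theorem}[Convex ordering]\label{thm:cvx}
Fix $n$. Let $\Phi:\R_+\to\R$ be convex and Lipschitz, let $\varrho$ be a finite non-negative measure on $[0,T]$ and set $U(\nu)=\E\,\Phi\big(\int X^{n,\nu}_t\varrho(dt)\big)$.

\noindent$(a)$ For all sources $\nu,\mu,\mu'$, one has $U(\nu+\mu+\mu')-U(\nu+\mu')\ge U(\nu+\mu)-U(\nu)$.

\noindent$(b)$ $U(\nu)$ does not decrease when $\sigma_n$ is replaced by an admissible function $\widetilde\sigma_n\ge\sigma_n$.
\end{Theorem}

\subsection{Main result}

The {\em hyper-rough Heston process with parameter $c\ge0$} is a pair $(Y,M)$, where $Y$ is continuous, adapted and non-decreasing, $M$ is a continuous martingale null at $0$, and
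\begin{equation}\label{eq:heston}
Y_t=x_0t+\int_0^tK(t-s)\big(\lambda(ms-Y_s)+M_s\big)ds,\qquad\langle M\rangle=c\,Y.
\end{equation}
It exists and is unique in distribution, by~\cite{AJ}. We set
\[
Y^n_t=\int_0^tX^n_s\,ds,\qquad M^n_t=\int_0^t\sigma_n(X^n_s)\,dW_s
\]
and make two assumptions on the coefficients.

\smallskip
\noindent$\rhd$ {\em Growth}. There are $C_0>0$ and $\kappa\in(0,1)$ such that
\[
({\cal U})\qquad\sigma_n(x)\le\sqrt{q_n}\,\Big(C_0+\kappa\frac x{q_n}\Big),\qquad x\ge0.
\]
\noindent$\rhd$ {\em Non-degeneracy}. There are $\vartheta,\ell>0$, $\gamma\in(0,1)$ and $x_n\to0$ such that
\[
({\cal L})\qquad\sigma_n(x)\ge\vartheta\sqrt{q_n}\,\Big(\frac x{q_n}\Big)^{\gamma},\qquad x_n\le x\le\ell q_n.
\]

\begin{Theorem}[Universality]\label{thm:main}
Assume $({\cal K})$, $({\cal U})$ and $({\cal L})$. Let $c_n$ be the value of $\E\,\langle M^n\rangle_1$ for $x_0=1$ and $\lambda=0$. Then $0<\liminf c_n\le\limsup c_n<+\infty$ and, for all $x_0>0$, $\lambda,m\ge0$ and $T>0$,
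\begin{equation}\label{eq:main}
\E\sup_{t\le T}\big|\langle M^n\rangle_t-c_nY^n_t\big|\longrightarrow0.
\end{equation}
Along every subsequence for which $c_n\to c$, $(Y^n,M^n)$ converges in distribution to the hyper-rough Heston process with parameter $c$.
\end{Theorem}

For arbitrary sequences $(\sigma_n)$, the constants $c_n$ need not converge. We say that the coefficients have a {\em fixed shape} if
\[
({\cal S})\qquad\sigma_n(x)=\sqrt{q_n}\,\sigma\Big(\frac x{q_n}\Big),\quad\sigma\mbox{ admissible},\quad\limsup_{u\to+\infty}\frac{\sigma(u)}u<1,\quad\liminf_{u\to0}\frac{\sigma(u)}{u^\gamma}>0
\]
for some $\gamma\in(0,1)$. This implies $({\cal U})$ and $({\cal L})$.

\begin{Theorem}[Convergence of the effective parameter]\label{thm:limit}
Let $H<0$, $K_n=K(\cdot+\eps_n)$ with $\eps_n\downarrow0$, and $q_n=\int_0^\infty K_n^2$. Under $({\cal S})$, $c_n$ converges to a limit in $(0,+\infty)$ which depends only on $H$ and $\sigma$.
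\end{Theorem}

\noindent{\bf Comments \& Remarks}. $\bullet$ The assumptions hold whenever $C^{-1}x\le\sigma_n(x)^2\le Cx$, however the ratio $\sigma_n(x)^2/x$ oscillates. They also hold for all power laws with exponent in $(0,1)$, suitably normalized (see Section~\ref{sec:appl}).

\smallskip
\noindent$\bullet$ The restriction $H\le0$ is essential. If $H>0$, $K_n\to K$ in $L^2_{loc}$ and $\sigma_n=\sigma$, the limit points solve the non-linear equation~\eqref{eq:intro} (see~\cite{AJEE}).

\smallskip
\noindent$\bullet$ The threshold $\kappa<1$ is sharp. Let $\sigma_n(x)^2=x+\kappa^2x^2/q_n$. For $\kappa<1$, the identity $V=A$ of Proposition~\ref{prop:tight} gives $c_n\to1/(1-\kappa^2)$. For $\kappa=1$, the proof of Corollary~\ref{cor:cev}$(c)$ then shows that $Y^n\to0$ in probability.

\smallskip
\noindent$\bullet$ Assumption $({\cal L})$ cannot be omitted. If $\sigma_n(x)^2=(x-1)^+$ and $x_0=m=2$, then $\langle M^n\rangle_t=Y^n_t-t$ and \eqref{eq:main} fails. We do not classify the limits of degenerate coefficients. In particular, the linear equation at $H=0$, which has a critical regime of its own (see~\cite{WY}), is outside our framework.

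\subsection{Application to power-law volatility models}\label{sec:appl}

Let $\gamma\in(0,1)$, $\eta_n>0$, $x_n\downarrow0$ and $\sigma_n(x)=\eta_n\min(x^\gamma,x_n^{\gamma-1}x)$. When $\gamma\ge\frac12$, one may also take $\sigma_n(x)=\eta_nx^\gamma$.

\begin{Corollary}\label{cor:cev}
Assume $({\cal K})$ and set $\widehat\eta_n=\eta_nq_n^{\gamma-\frac12}$.

\noindent$(a)$ If $\widehat\eta_n\to0$, then $Y^n_t-\E\,Y^n_t\to0$ in $L^1(\P)$ for every $t$.

\noindent$(b)$ If $\widehat\eta_n$ stays in a compact subset of $(0,+\infty)$, then $(Y^n,M^n)$ is tight and its limit points are hyper-rough Heston processes with positive parameters.

\noindent$(c)$ If $\widehat\eta_n\to+\infty$, then $Y^n_t\to0$ in probability for every $t$.
\end{Corollary}

Thus, for a constant $\eta_n$, only $\gamma=\frac12$ has a non-degenerate random limit. For other exponents, the choices of $\eta_n$ which avoid degeneracy lead back to the square-root model. The same holds for the asset price.

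\begin{Corollary}\label{cor:price}
Assume $({\cal K})$ and $({\cal S})$. Let $W'$ be a Brownian motion with correlation $\rho$ to $W$, and let $\log S^n=L^n-\frac12Y^n$ with $L^n=\int_0^\cdot\sqrt{X^n_s}\,dW'_s$. Then $(Y^n,M^n,L^n)$ is tight. In every limit point, $(Y,M)$ solves \eqref{eq:heston} for some $c>0$, and $L$ is a martingale with $\langle L\rangle=Y$ and $\langle L,M\rangle=\rho'\sqrt c\,Y$, for a constant $\rho'$ such that $|\rho'|\le|\rho|$.
\end{Corollary}

\noindent{\bf Practitioner's corner}. The variables $Y^n_T$ are bounded in $L^2(\P)$. Hence, for any continuous payoff of $Y^n_T$ with linear growth, the price is asymptotically the hyper-rough Heston price with parameter $c_n$. When $H\le0$ and the regularization is fine, options on realized variance at fixed maturities therefore identify this constant and no other feature of $\sigma_n$.

\section{Convex ordering through a splitting scheme}\label{sec:cvx}

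A function $u$ on $\R_+^d$ is {\em directionally convex} if $z\mapsto u(z+v)-u(z)$ is non-decreasing for each $v\in\R_+^d$. It suffices to check this for pairs of coordinate directions. The property is preserved by averaging and by composition with linear maps having non-negative coefficients.

We use the following classical result (see~\cite{Haj,EJS,Hob}, and~\cite{JP2} for the Lipschitz setting). Let $\zeta^x$ be the value at a fixed time of the solution to $d\zeta=\sigma(\zeta)dW$ starting from $x$, where $\sigma\ge0$ is Lipschitz. Then $\zeta^x$ is non-decreasing in $x$. Moreover, if $w$ is convex and Lipschitz, $\E\,w(\zeta^x)$ is convex in $x$ and non-decreasing in $\sigma$.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:cvx}.} We drop the index $n$.

\noindent{\sc Step 1} ({\em The scheme}). Assume that $\sigma$ and $\widetilde\sigma$ are Lipschitz. Let $h=T/J$ with $\beta h<a$, and $t_k=kh$. Start from $\bar X_0=\nu(\{0\})/a$, solve $a\,d\bar X=\sigma(\bar X)dW$ on $[t_k,t_{k+1})$, and set
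\[
a\bar X_{t_{k+1}}=(a-\beta h)\bar X_{t_{k+1}-}+\nu((t_k,t_{k+1}])+h\sum_{j\le k}\bar X_{t_j}\int_{t_j}^{t_{j+1}}\pi(t_{k+1}-r)\,dr.
\]
Thus $\bar X$ solves \eqref{eq:source} with the two drift terms replaced by Riemann sums. Since $X^\nu$ is continuous in $L^2(\P)$ and $\pi$ is integrable, $X^\nu$ solves the same equation up to an error which tends to $0$ in $L^2(\P)$, uniformly in time. Gr\"onwall's lemma gives $\sup_{t\le T}\|\bar X_t-X^\nu_t\|_2\to0$. It is therefore enough to prove both claims for $\E\,\Phi(\sum_k\varrho_k\bar X_{t_k})$, where $\varrho_k=\varrho([t_k,t_{k+1}))$.

\smallskip
\noindent{\sc Step 2} ({\em Backward induction}). Let $z$ collect $\bar X_{t_0},\dots,\bar X_{t_k}$ and the masses $\nu((t_j,t_{j+1}])$, $j<J$. Denote by $z_k$ the coordinate $\bar X_{t_k}$ and by $u_k(z)$ the conditional expectation of the payoff given $\F_{t_k}$. The function $u_J$ is Lipschitz and directionally convex. Suppose that $u_{k+1}$ is too. The update is linear with non-negative coefficients, so that
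\[
u_k(z)=\E\,w(z,\zeta^{z_k})
\]
with $w$ Lipschitz and directionally convex. Here $\zeta$ has coefficient $\sigma/a$ and runs for time $h$.

The function $(z,x)\mapsto\E\,w(z,\zeta^x)$ is Lipschitz. It is directionally convex in $z$ by averaging, and convex in $x$ by the classical result. Its mixed increments are non-negative, because $y\mapsto w(z+v,y)-w(z,y)$ and $x\mapsto\zeta^x$ are non-decreasing. Hence it is directionally convex, and so is $u_k$. At $k=0$ this is claim $(a)$. With tildes referring to $\widetilde\sigma$, if $u_{k+1}\le\widetilde u_{k+1}$ then
\[
u_k(z)\le\E\,w(z,\widetilde\zeta^{z_k})\le\E\,\widetilde w(z,\widetilde\zeta^{z_k})=\widetilde u_k(z),
\]
which proves $(b)$.

\smallskip
\noindent{\sc Step 3} ({\em Admissible coefficients}). The functions $x\mapsto\inf_{y\ge0}(\sigma(y)+j|x-y|)$ are Lipschitz, vanish at $0$, are monotone in $\sigma$ and converge uniformly to $\sigma$ as $j\to+\infty$. By \eqref{eq:YW}, the corresponding solutions converge in $L^1(\P)$, uniformly on $[0,T]$. Both claims pass to the limit.\hfill$\Box$

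\section{A priori estimates}\label{sec:est}

From now on, $({\cal K})$, $({\cal U})$ and $({\cal L})$ are in force. We set
\[
\Pi(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)},\qquad\pi=-\Pi',\qquad R(t)=t^{\alpha-1}E_{\alpha,\alpha}(-\lambda t^\alpha),
\]
where $E_{\alpha,\alpha}$ is the Mittag-Leffler function. Then $R=K-\lambda K*R$, and $R/K$ lies between two positive constants on each interval $(0,T]$. The next lemma is proved in Appendix~\ref{app}.

\begin{Lemma}\label{lem:kernels}
One has $q_n\to+\infty$ and $a_n\to0$. Moreover $R_n\to R$ and $\Pi_n\to\Pi$ in $L^1_{loc}(\R_+)$, $\Pi_n\to\Pi$ and $\pi_n\to\pi$ locally uniformly on $(0,+\infty)$, and
\begin{equation}\label{eq:dirac}
\forall\,\eps>0,\qquad q_n^{-1}\int_0^\eps R_n^2\longrightarrow1.
\end{equation}
\end{Lemma}

A sequence of sources $(\nu^n)$ is called {\em tame} if it converges in total variation on compact sets to a measure $f(t)dt$, and $g_n=R_n*\nu^n$ converges locally uniformly to a continuous function $g$. Then $g=R*f$ a.e. The sources of \eqref{eq:Xn} are tame, with $g_n(t)=x_0+\lambda(m-x_0)\int_0^tR_n$. So is the constant sequence $f(t)dt$ when $f\ge0$ is continuous.

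In this section we fix a tame sequence. We write $X=X^{n,\nu^n}$ and $\sigma_s=\sigma_n(X_s)$, define $Y^n$ and $M^n$ from $X$ as before, and set
\[
A^n_t=\langle M^n\rangle_t,\qquad V^n_t=\frac1{q_n}\int_0^tX_s^2\,ds.
\]
Note that $\E\,X_t=g_n(t)$.

\subsection{Moment control}

Let $L$ be a continuous non-negative martingale on a compact time interval, with total bracket $\langle L\rangle$, and let $k>0$. The level $k$ is reached with conditional probability at most $L_0/k$, and the bracket accumulated before it is reached has conditional mean at most $kL_0$. Hence
\begin{equation}\label{eq:weak}
\E\big(\langle L\rangle\wedge k^2\,|\,\F_0\big)\le2kL_0.
\end{equation}

\begin{Lemma}\label{lem:weak}
Let $T,\eps>0$. For $n$ large enough, for all $y>0$, $t,h\in[0,T]$ and stopping times $\tau\le T$,
\begin{align}
\E\Big(\int_\tau^tR_n(t-s)^2(\sigma_s^2\wedge y)\,ds\,\Big|\,\F_\tau\Big)&\le3\sqrt{q_ny}\;\E(X_t|\F_\tau)\quad\mbox{on }\{\tau\le t\},\label{eq:W1}\\
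\E\Big(\int_\tau^{\tau+h}(\sigma_s^2\wedge y)\,ds\,\Big|\,\F_\tau\Big)&\le4\sqrt{y/q_n}\;\E\big(Y^n_{\tau+h+\eps}-Y^n_\tau\,|\,\F_\tau\big).\label{eq:W2}
\end{align}
\end{Lemma}

\noindent{\bf Proof.} For large $n$, $\int_0^{2T+\eps}R_n^2\le2q_n$ and $\int_0^\eps R_n^2\ge\frac34q_n$. Let $t\le2T+\eps$. The non-negative martingale $L_s=\E(X_t|\F_s)$, $s\in[\tau,t]$, has bracket $\int_\tau^tR_n(t-s)^2\sigma_s^2ds$. The integral in \eqref{eq:W1} is at most $\langle L\rangle\wedge2q_ny$, so that \eqref{eq:W1} follows from \eqref{eq:weak}. Integrating it over $t\in[\tau,\tau+h+\eps]$ gives \eqref{eq:W2}.\hfill$\Box$

\medskip
Set $\kappa_1=\frac{1+\kappa}2$ and $C_1=\frac{C_0\kappa_1}{\kappa_1-\kappa}$. By $({\cal U})$, $\sigma_s>C_1\sqrt{q_n}$ implies $\sigma_s\le\kappa_1X_s/\sqrt{q_n}$. Thus, for $p\ge2$,
\begin{equation}\label{eq:split}
\sigma_s^p\le(C_1^2q_n)^{\frac p2-1}(\sigma_s^2\wedge C_1^2q_n)+\kappa_1^pq_n^{-p/2}X_s^p.
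\end{equation}
For $p=2$, we deduce from \eqref{eq:W2} that
\begin{equation}\label{eq:dom}
\E\big(A^n_{\tau+h}-A^n_\tau\,|\,\F_\tau\big)\le\E\big(4C_1(Y^n_{\tau+h+\eps}-Y^n_\tau)+\kappa_1^2(V^n_{\tau+h}-V^n_\tau)\,|\,\F_\tau\big).
\end{equation}

\begin{Lemma}\label{lem:mom}
Let $p\ge2$ satisfy $\kappa_1\sqrt{p-1}<1$. For $n$ large enough, $\sup_{t\le T}\E\,X_t^p\le Cq_n^{p-1}$, with $C$ independent of $n$.
\end{Lemma}

\noindent{\bf Proof.} It\^o's formula and H\"older's inequality give $\|\int G\,dW\|_p^2\le(p-1)\int\|G_s\|_p^2ds$. Let $\bar q_n=\int_0^TR_n^2\sim q_n$ and $\Sigma=\sup_{t\le T}\|X_t\|_p$. By H\"older's inequality, then \eqref{eq:split} and \eqref{eq:W1},
\begin{align*}
\|X_t-g_n(t)\|_p&\le\sqrt{p-1}\;\bar q_n^{\frac12-\frac1p}\Big(\int_0^tR_n(t-s)^2\,\E\,\sigma_s^p\,ds\Big)^{1/p}\\
&\le Cq_n^{1-\frac1p}g_n(t)^{1/p}+\kappa_1\sqrt{p-1}\,\sqrt{\bar q_n/q_n}\;\Sigma.
\end{align*}
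The last term is absorbed for large $n$, and $g_n$ is uniformly bounded on $[0,T]$.\hfill$\Box$

\medskip
We fix such an exponent $p>2$. For $N\ge1$, the function
\[
\varphi_{n,N}(x)=q_n^{-1}\big(x^2-((x-Nq_n)^+)^2\big)
\]
is convex, non-decreasing and $2N$-Lipschitz on $\R_+$, and vanishes at $0$. By Lemma~\ref{lem:mom},
\begin{equation}\label{eq:huber}
\limsup_n\E\int_0^T\big|q_n^{-1}X_s^2-\varphi_{n,N}(X_s)\big|\,ds\le CN^{2-p}.
\end{equation}

Assumption $({\cal L})$ is used only in the next lemma. It says that little mass sits far below the height $q_n$.

\begin{Lemma}\label{lem:low}
For every $z\in(0,\ell]$ and every compact interval $I$,
\[
\limsup_n\int_I\E\big(X_s{\bf 1}_{\{X_s\le zq_n\}}\big)ds\le\frac{4z^{1-\gamma}}{\vartheta(1-\gamma)}\int_Ig.
\]
\end{Lemma}

\noindent{\bf Proof.} Let $I=[u,v]$. If $X_s\in[x_n,zq_n]$ and $X_s>x$, then $\sigma_s^2\ge y:=\vartheta^2q_n(x/q_n)^{2\gamma}$. By \eqref{eq:W2}, for $n$ large and all $x>0$,
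\[
\int_I\P\big(X_s\in[x_n,zq_n],\,X_s>x\big)ds\le\frac4{\vartheta q_n^{1-\gamma}x^\gamma}\int_u^{v+\eps}g_n.
\]
Integrate over $x\in(0,zq_n)$. The values of $X_s$ below $x_n$ contribute at most $x_n|I|$. Let $n\to+\infty$, then $\eps\to0$.\hfill$\Box$

\subsection{Tightness and limit points}

We set
\begin{equation}\label{eq:cpm}
c_+=\frac{4C_1}{1-\kappa_1^2},\qquad c_-=\frac12\min\Big(\ell,\Big(\frac{\vartheta(1-\gamma)}8\Big)^{\frac1{1-\gamma}}\Big).
\end{equation}
These constants do not depend on the tame sequence.

\begin{Proposition}\label{prop:tight}
The sequence $(Y^n,M^n,A^n,V^n)$ is tight, and $Y^n_T$, $A^n_T$, $V^n_T$ are uniformly integrable. For every limit point $(Y,M,A,V)$, $M$ is a square integrable martingale with bracket $A$, and
\[
Y_t=\int_0^tg+R*M(t),\qquad V=A,\qquad dA\le c_+\,dY,\qquad\E\,A(I)\ge c_-\int_Ig
\]
for all compact intervals $I$.
\end{Proposition}

\noindent{\bf Proof.} {\sc Step 1} ({\em Tightness}). By \eqref{eq:dom} and Lemma~\ref{lem:mom} with exponent $2$, $\E\,A^n_T$ is bounded. So $\sup_{t\le T}|M^n_t|$ is bounded in $L^2(\P)$. Since $Y^n=\int_0^\cdot g_n+R_n*M^n$ and $R_n$ converges in $L^1_{loc}$, $Y^n$ is tight and $Y^n_T$ is bounded in $L^2(\P)$. The increments of $\int_0^\cdot\varphi_{n,N}(X_s)ds$ are at most $2N$ times those of $Y^n$. Hence, by \eqref{eq:huber}, $V^n$ is tight and $V^n_T$ is uniformly integrable.

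Inequality \eqref{eq:dom} with $\eps=h$ now gives Aldous' criterion for the continuous processes $A^n$. Applied with $h=T$, $\eps=1$ and $\tau=T\wedge\inf\{t:A^n_t\ge k\}$, it also gives
\[
\E(A^n_T-k)^+\le C\,\E\big((Y^n_{2T+1}+V^n_{2T}){\bf 1}_{\{A^n_T\ge k\}}\big),
\]
whence the uniform integrability of $A^n_T$. Tightness of $M^n$ and the identity $\langle M\rangle=A$ follow from the standard results on continuous martingales (see~\cite[Chapters VI and IX]{JS}). The equation for $Y$ is obtained by passing to the limit.

\smallskip
\noindent{\sc Step 2} ({\em $V=A$}). Let $u<v$ and $G_t=\E(X_t|\F_u)$. By Proposition~\ref{prop:basic}$(b)$,
\[
\E\big(V^n_v-V^n_u|\F_u\big)=\frac1{q_n}\int_u^vG_t^2\,dt+\E\Big(\int_u^v\Big(\frac1{q_n}\int_0^{v-s}R_n^2\Big)dA^n_s\,\Big|\,\F_u\Big).
\]
We have $\E\,G_t^2\le Cq_n$ and $\E\,G_t^2\le g_n(t)^2+K_n(t-u)^2\,\E\,A^n_u$. The last bound is uniform in $n$ for each $t>u$, so the first term tends to $0$ in $L^1(\P)$ by dominated convergence. In the second term, the weight is bounded and, by \eqref{eq:dirac}, converges to $1$ uniformly on $[u,v-\eps]$. Also $\limsup_n\E(A^n_v-A^n_{v-\eps})\to0$ as $\eps\to0$, by Step~1. Consequently $V-A$ is a martingale. It is continuous with finite variation, so it vanishes.

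\smallskip
\noindent{\sc Step 3} ({\em Bounds}). Let $n\to+\infty$, then $\eps\to0$, in \eqref{eq:dom}. Since $V=A$, the process $(1-\kappa_1^2)A-4C_1Y$ is a supermartingale. Being continuous with finite variation, it is non-increasing. Finally, Lemma~\ref{lem:low} with $z=2c_-$ yields
\[
\E\,V(I)\ge z\liminf_n\int_I\E\big(X_s{\bf 1}_{\{X_s>zq_n\}}\big)ds\ge\frac z2\int_Ig.\eqno\Box
\]

\subsection{Height of the mass at small scales}

For a limit point $Y$, a time $t>0$ and $\delta\in(0,\frac12)$, we set
\[
\xi_\delta=\delta^\alpha\int_0^t\pi(t+2\delta-s)\,dY_s,\qquad Q_\delta=\int_\delta^1r^{2\alpha-2}dr.
\]
Note that $Q_\delta\to+\infty$ as $\delta\to0$, because $\alpha\le\frac12$. The variable $\xi_\delta$ has a mean of order $g(t)$. The next lemma shows that a fixed fraction of this mean comes from values of order $Q_\delta$, whatever the source is.

\begin{Lemma}\label{lem:height}
There are $0<z_0<z_1$ and $p_0>0$, depending only on $\alpha,\lambda,T,c_-,c_+$, such that, for every tame sequence, every limit point and every $t\in(0,T)$,
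\[
\liminf_{\delta\to0}\;\E\big(\xi_\delta{\bf 1}_{\{z_0Q_\delta\le\xi_\delta\le z_1Q_\delta\}}\big)\ge p_0\,g(t).
\]
\end{Lemma}

\noindent{\bf Proof.} We may assume $g(t)>0$. The constants $C$ depend only on the listed parameters, and $\delta$ is small enough, depending on $g$ and $t$.

\noindent{\sc Step 1} ({\em Deterministic bounds}). Let $w\ge0$ satisfy $\int_0^Tw\le\omega$ and $w(r)\le\omega/(\delta+r)$ on $[0,T]$. Then
\begin{equation}\label{eq:conv}
R*w(r)\le C\omega(\delta+r)^{\alpha-1},\qquad r\le T.
\end{equation}
This is immediate for $r\le\delta$. For $r>\delta$, split the integral at $r/2$. The bound applies to $w_1(r)=\delta^\alpha\pi(2\delta+r)$ with $\omega=C$, and to $w_2(r)=(\delta+r)^{2\alpha-2}$ with $\omega=CQ_\delta$. Since $\int_0^\delta w_1$ is a positive constant, we also have $R*w_1(r)\ge C^{-1}r^{\alpha-1}$ for $\delta\le r\le T$. Finally, the measure $Q_\delta^{-1}w_2(r)dr$ on $[0,t]$ converges weakly to the Dirac mass at $0$, and the measures $Q_\delta^{-1}w_2(r){\bf 1}_{\{r\ge\delta\}}dr$ have asymptotic mass at least $C^{-1}$.

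\smallskip
\noindent{\sc Step 2} ({\em Moments}). For smooth $w$, the equation for $Y$ and integration by parts give
\[
\int_0^tw(t-s)\,dY_s=\int_0^tw(t-s)g(s)\,ds+\int_0^tR*w(t-s)\,dM_s.
\]
In particular $\E\,\xi_\delta\to2^{-\alpha}g(t)/\Gamma(1-\alpha)$. As $\E\,dA_s\ge c_-g(s)ds$, Step~1 gives
\[
\E\,\xi_\delta^2\ge C^{-1}g(t)Q_\delta.
\]
Let $Z=\int_0^tw_2(t-s)dY_s$. As $dA\le c_+dY$, \eqref{eq:conv} gives $\E\,Z\le Cg(t)Q_\delta$ and ${\rm Var}\,Z\le Cg(t)Q_\delta^3$. By the Burkholder--Davis--Gundy inequality and \eqref{eq:conv}, $\E(\xi_\delta-\E\,\xi_\delta)^4\le C\,\E\,Z^2$. Since $Q_\delta\to+\infty$, we obtain
\[
\E\,\xi_\delta^4\le Cg(t)Q_\delta^3.
\]

\noindent{\sc Step 3} ({\em Size-biasing}). Under the probability $\P^*$ with density $\xi_\delta/\E\,\xi_\delta$, the variable $\zeta=\xi_\delta/Q_\delta$ satisfies $\E^*\zeta\ge C^{-1}$ and $\E^*\zeta^3\le C$. Now
\[
\E^*\zeta\le z_0+z_1\P^*(z_0\le\zeta\le z_1)+Cz_1^{-2}.
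\]
It remains to choose $z_0$ small and $z_1$ large.\hfill$\Box$

\section{From convexity to linearity}\label{sec:lin}

\begin{Proposition}\label{prop:linear}
Let $\varphi_n:\R_+\to\R_+$ be convex, non-decreasing and $1$-Lipschitz, with $\varphi_n(0)=0$. From every subsequence one can extract a further one along which the following holds for some constant $c$: for every tame sequence of sources and every $t\ge0$,
\[
\int_0^t\varphi_n(X^{n,\nu^n}_s)\,ds-c\int_0^tX^{n,\nu^n}_s\,ds\longrightarrow0\quad\mbox{in }L^1(\P).
\]
If this holds along the same subsequence for $\lambda$ and for $0$ in place of $\lambda$, the two constants are equal.
\end{Proposition}

\noindent{\bf Proof.} By a diagonal argument, it suffices to work on a fixed interval $[0,T]$.

\smallskip
\noindent{\sc Step 1} ({\em The limiting functional}). For a source $\nu$ and an interval $I\subset[0,T]$, let
\[
\Gamma_n(\nu,I)=\int_I\E\,\varphi_n(X^{n,\nu}_t)\,dt.
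\]
Proposition~\ref{prop:basic}$(a)$--$(b)$ gives $0\le\Gamma_n(\nu+\mu,I)-\Gamma_n(\nu,I)\le\int_IR_n*\mu$. Comparing two sources with their minimum, we get
\begin{equation}\label{eq:lip}
|\Gamma_n(\nu,I)-\Gamma_n(\nu',I)|\le\Big(\int_0^TR_n\Big)\,|\nu-\nu'|([0,T]).
\end{equation}
Let $L^1_+$ be the cone of non-negative functions in $L^1(0,T)$, viewed as sources. It is separable. Hence, along a subsequence, $\Gamma_n(f,I)$ converges to a limit $\Gamma(f,I)$ for all $f\in L^1_+$ and all $I$. With $\Lambda(f,I)=\int_IR*f$, we have $0\le\Gamma\le\Lambda$. Moreover, $\Gamma$ is additive in $I$ and Lipschitz in $f$. By Theorem~\ref{thm:cvx}$(a)$, its increments in $f$ are non-decreasing.

\smallskip
\noindent{\sc Step 2} ({\em Markov property}). Take a tame sequence with limit $f$ and set $B^n=\int_0^\cdot\varphi_n(X^{n,\nu^n}_s)ds$. The increments of $B^n$ are at most those of $Y^n$. Let $(Y,B)$ be a limit point of $(Y^n,B^n)$, with natural filtration $({\cal G}_u)$, and set
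\[
f_u(s)=f(u+s)+\int_0^u\pi(u+s-r)\,dY_r.
\]
We claim that, for $I\subset[0,T-u]$,
\begin{equation}\label{eq:markov}
\E\big(B(u+I)|{\cal G}_u\big)=\Gamma(f_u,I),\qquad\E\big(Y(u+I)|{\cal G}_u\big)=\Lambda(f_u,I).
\end{equation}
Indeed, $\E(B^n(u+I)|\F_u)=\Gamma_n(\nu^n_u,I)$ with $\nu^n_u$ given by \eqref{eq:state}. We may assume that $(Y^n,B^n)$ converges almost surely. By Lemma~\ref{lem:kernels}, $\nu^n_u$ then converges to $f_u$ in total variation on $[\eps,T-u]$, for every $\eps>0$. Furthermore,
\[
\E\,\nu^n_u([0,\eps])\le\nu^n((u,u+\eps])+\Big(a_n+\int_0^\eps\Pi_n\Big)\sup_{[0,T]}g_n,
\]
which tends to $0$ as $n\to+\infty$ and then $\eps\to0$. The same bound shows that $f_u\in L^1_+$. The first identity follows from \eqref{eq:lip} and uniform integrability. The second is obtained in the same way.

\smallskip
\noindent{\sc Step 3} ({\em The defect}). Taking suprema over all $(f,I)$ with $\Lambda(f,I)>0$, define
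\[
c=\sup\frac\Gamma\Lambda,\qquad D=c\Lambda-\Gamma\ge0,\qquad b=\sup\frac D\Lambda.
\]
Our aim is to show that $b=0$. Since $\Gamma(0,I)=0$ and the increments of $\Gamma$ are non-decreasing, $D(\cdot,I)$ is subadditive and concave along rays. It is also non-decreasing. Indeed, for $f,h\in L^1_+$ and every integer $k\ge1$,
\[
k\big(\Gamma(f+h,I)-\Gamma(f,I)\big)\le\Gamma(f+kh,I)\le c\Lambda(f,I)+kc\Lambda(h,I),
\]
and letting $k\to+\infty$ gives $D(f+h,I)\ge D(f,I)$.

For small $\delta$, let $I_\delta=[\delta,2\delta]$, $h_\delta=\delta^{-\alpha}{\bf 1}_{[0,2\delta]}$ and
\[
d_\delta(z)=\frac{D(zQ_\delta h_\delta,I_\delta)}{\Lambda(zQ_\delta h_\delta,I_\delta)}\in[0,b],\qquad z>0.
\]
By the above properties, $d_\delta(z)$ is non-increasing and $z\,d_\delta(z)$ is non-decreasing in $z$. In particular, with the constants of Lemma~\ref{lem:height},
\begin{equation}\label{eq:harnack}
d_\delta(z_0)\le\frac{z_1}{z_0}\,d_\delta(z_1).
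\end{equation}
Note also that $\Lambda(h_\delta,I_\delta)\ge c'\delta$ for some $c'>0$. We set $p_1=c'p_0$.

\smallskip
\noindent{\sc Step 4} ({\em Oscillation argument}). Let $f\ge0$ be continuous and $g=R*f$. The measure $D(f,\cdot)$ has a density $D'$ with $0\le D'\le bg$. Let $t\in(0,T)$ be a Lebesgue point of $D'$ with $g(t)>0$, and set $\theta=D'(t)/g(t)$. Take a limit point $Y$ for the constant sequence of sources $f$. Taking expectations in \eqref{eq:markov}, we get, as $\delta\to0$,
\[
\E\,D(f_t,I_\delta)=D(f,t+I_\delta)=\delta g(t)(\theta+o(1)),\qquad\E\,\Lambda(f_t,I_\delta)=\delta g(t)(1+o(1)).
\]
Since $\pi$ is decreasing, $f_t\ge\xi_\delta h_\delta$. The monotonicity of $D$ gives
\[
D(f_t,I_\delta)\ge D(\xi_\delta h_\delta,I_\delta)\ge c'\delta\,d_\delta(z_1)\,\xi_\delta{\bf 1}_{\{\xi_\delta\le z_1Q_\delta\}}.
\]
On the other hand, $b\Lambda-D$ is non-negative and superadditive, hence also non-decreasing. Thus
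\[
(b\Lambda-D)(f_t,I_\delta)\ge(b\Lambda-D)(\xi_\delta h_\delta,I_\delta)\ge c'\delta\,\big(b-d_\delta(z_0)\big)\,\xi_\delta{\bf 1}_{\{\xi_\delta\ge z_0Q_\delta\}}.
\]
Taking expectations and using Lemma~\ref{lem:height}, we obtain
\begin{equation}\label{eq:osc}
\limsup_{\delta\to0}d_\delta(z_1)\le\frac\theta{p_1},\qquad\limsup_{\delta\to0}\big(b-d_\delta(z_0)\big)\le\frac{b-\theta}{p_1}.
\end{equation}
Neither $p_1$ nor the left-hand sides depend on $(f,t)$. Continuous functions are dense in $L^1_+$. So, by the definition of $c$, the pair $(f,t)$ can be chosen with $\theta$ arbitrarily close to $0$. By the definition of $b$, it can also be chosen with $\theta$ arbitrarily close to $b$. Therefore $d_\delta(z_1)\to0$ and $d_\delta(z_0)\to b$. Then \eqref{eq:harnack} gives $b=0$, that is, $\Gamma=c\Lambda$.

\smallskip
\noindent{\sc Step 5} ({\em Conclusion}). For any tame sequence and any limit point, \eqref{eq:markov} now shows that $B-cY$ is a martingale. It is continuous with finite variation, so it vanishes. Uniform integrability gives the convergence in $L^1(\P)$.

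For the last claim, use the source $dt$ and mark the value of $\lambda$ by a superscript. By Proposition~\ref{prop:basic}$(a)$,
\[
0\le c^0\int_0^\delta g^0-c^\lambda\int_0^\delta g^\lambda\le\int_0^\delta(g^0-g^\lambda).
\]
Since $g^\lambda/g^0\to1$ at $0$, we get $c^\lambda=c^0$.\hfill$\Box$

\section{From linearity to the hyper-rough Heston model}\label{sec:proofs}
\subsection{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:limit}}

\noindent{\bf Proof of Theorem~\ref{thm:main}.} Start from any subsequence. By a diagonal extraction, we may assume that Proposition~\ref{prop:linear} applies to $\varphi_{n,N}/(2N)$ for every integer $N\ge1$, both for the given $\lambda$ and for $0$. By \eqref{eq:huber}, there are constants $c^{(N)}$ such that every limit point in Proposition~\ref{prop:tight} satisfies
\[
\E\,|V_t-c^{(N)}Y_t|\le CN^{2-p}.
\]
These constants do not depend on the tame sequence, nor on which of the two values of $\lambda$ is used. They form a Cauchy sequence, with a limit $c$, and $A=V=cY$. Proposition~\ref{prop:tight} gives $c\in[c_-,c_+]$. For $x_0=1$ and $\lambda=0$ we have $\E\,Y_1=1$, so $c_n\to c$. By uniform integrability, \eqref{eq:main} holds along the extracted subsequence. As the initial subsequence was arbitrary, the bounds on $c_n$ and \eqref{eq:main} are proved.

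Finally, $Y^n_t=x_0t+\int_0^tK_n(t-s)\big(\lambda(ms-Y^n_s)+M^n_s\big)ds$. Hence, along a subsequence for which $c_n\to c$, every limit point solves \eqref{eq:heston}. Uniqueness in distribution concludes the proof.\hfill$\Box$

\bigskip
\noindent{\bf Proof of Theorem~\ref{thm:limit}.} We take $\lambda=0$ and index all objects by $\eps$. Let $X^{\eps,x}$ be the solution starting from $x$. For fixed $N$, set
\[
r_\eps(x,I)=\frac1{x|I|}\int_I\E\,\varphi_{\eps,N}(X^{\eps,x}_t)\,dt.
\]
By \eqref{eq:huber} and the identity $V=A$, it suffices to prove that $r_\eps(1,[0,1])$ converges as $\eps\to0$, for each $N$. By Proposition~\ref{prop:linear},
\begin{equation}\label{eq:indep}
r_\eps(x,[0,1])-r_\eps(1,[0,1])\longrightarrow0\quad\mbox{for every }x>0.
\end{equation}

\noindent{\sc Step 1} ({\em Scaling}). Let $\tau\in(0,1)$. Since $q_{\tau\eps}=\tau^{2H}q_\eps$, the process $(\tau^{-2H}X^{\tau\eps,1}_{\tau t})_t$ is distributed as $X^{\eps,y}$ with $y=\tau^{-2H}<1$. By Theorem~\ref{thm:cvx}$(a)$, $x\,r_\eps(x,I)$ is convex in $x$ and vanishes at $0$, so $r_\eps(x,I)$ is non-decreasing in $x$. Therefore
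\begin{equation}\label{eq:scale}
r_{\tau\eps}(1,[0,1])=r_\eps(y,[0,1/\tau])\le r_\eps(x,[0,1/\tau])\quad\mbox{for }x\ge1.
\end{equation}

\noindent{\sc Step 2} ({\em A bound uniform in time}). By $({\cal S})$, $\sigma_\eps(y)^2\le Cy+\kappa^2y^2/q_\eps$ for some $\kappa<1$. As $q_\eps=\int_0^\infty K_\eps^2$, It\^o's isometry gives $\sup_{t\ge0}\E\,\sigma_\eps(X^{\eps,x}_t)^2\le C'x$ whenever $q_\eps\ge x$. Let $\nu$ be the source of $X^{\eps,x}$. Then
\[
\nu_u-\nu=a_\eps(X^{\eps,x}_u-x)\delta_0+\Big(\int_0^u\pi_\eps(u+s-r)(X^{\eps,x}_r-x)\,dr\Big)ds.
\]
Fix $h\in(0,1)$. Since $\E\,|X^{\eps,x}_r-x|\le2x$, the atom, the values $s\le h$ and the lags $u-r\ge1/h$ contribute at most $2x\big(a_\eps+\int_0^h\Pi_\eps+\Pi_\eps(1/h)\big)$ to $\E\,|\nu_u-\nu|([0,1])$. For $s>h$, the remaining integral is centered, with variance at most
\[
C'x\,\pi_\eps(h)^2\int_0^\infty\big(K*{\bf 1}_{[0,1/h]}\big)^2.
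\]
This is finite because $H<0$. By Proposition~\ref{prop:basic}$(c)$ and \eqref{eq:lip},
\[
\limsup_{\eps\to0}\,\sup_{u\ge0}\big|r_\eps(x,[u,u+1])-r_\eps(x,[0,1])\big|\le CN\Big(\int_0^h\Pi+\Pi(1/h)+\frac{C(h)}{\sqrt x}\Big).
\]
Given $\eta>0$, we choose $h$ and then $x\ge1$ so that the right-hand side is smaller than $\eta$. Letting $\tau\to0$ in \eqref{eq:scale} gives $\limsup_{\eps'\to0}r_{\eps'}(1,[0,1])\le r_\eps(x,[0,1])+\eta$ for all small $\eps$. By \eqref{eq:indep}, the upper limit of $r_\eps(1,[0,1])$ exceeds its lower limit by at most $\eta$.\hfill$\Box$

\subsection{Proofs of Corollary~\ref{cor:cev} and Corollary~\ref{cor:price}}

\noindent{\bf Proof of Corollary~\ref{cor:cev}.} We have $\sigma_n(x)\le\widehat\eta_n\sqrt{q_n}(x/q_n)^\gamma$, with equality for $x\ge x_n$. Hence $(b)$ follows from Theorem~\ref{thm:main}. If $\widehat\eta_n$ equals a constant $\widehat\eta$, then $({\cal U})$ holds with $\kappa=\frac12$ and $C_0=C\widehat\eta^{1/(1-\gamma)}$, and $({\cal L})$ holds with $\vartheta=\widehat\eta$ and any $\ell$. By \eqref{eq:cpm}, the parameters $c$ of the limit points lie between two constant multiples of $\widehat\eta^{1/(1-\gamma)}$.

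\smallskip
\noindent$(a)$ For the process \eqref{eq:heston}, ${\rm Var}\,Y_t\le c(\int_0^tR)^2\,\E\,Y_t$. Apply Theorem~\ref{thm:cvx}$(b)$ with $\varrho(ds)=ds$ on $[0,t]$ and $\Phi(y)=|y-\E\,Y^n_t|$, to compare with a constant $\widehat\eta$. Then let $\widehat\eta\to0$.

\smallskip
\noindent$(c)$ Equation~\eqref{eq:source} reads $\nu([0,s])+M^n_s=a_nX^n_s+\Pi_n*X^n(s)+\lambda Y^n_s\ge0$. Hence, in any limit \eqref{eq:heston}, $M\ge-\mu_t$ on $[0,t]$, where $\mu_t=x_0\int_0^t\Pi+\lambda mt$. By \eqref{eq:weak}, $\P(Y_t\ge y)\le2\mu_t/\sqrt{cy}$, so that $\E\,e^{-Y_t}\to1$ as $c\to+\infty$. Apply Theorem~\ref{thm:cvx}$(b)$ with $\Phi(y)=e^{-y}$ to compare with a constant $\widehat\eta$, and let $\widehat\eta\to+\infty$. This gives $\E\,e^{-Y^n_t}\to1$.\hfill$\Box$

\bigskip
\noindent{\bf Proof of Corollary~\ref{cor:price}.} Since $\langle L^n\rangle=Y^n$, only the cross bracket needs attention. It equals $\rho\,q_n\int_0^\cdot F(X^n_s/q_n)ds$, where $F(u)=\sqrt u\,\sigma(u)\le C(u+u^2)$. Given $\eps>0$ and $0<z<N$, choose $\widetilde F$ of class $C^2$, with compact support in $(0,+\infty)$, such that
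\[
|F(u)-\widetilde F(u)|\le\eps u+C(u+u^2){\bf 1}_{\{u\notin[z,N]\}}.
\]
By Lemmas~\ref{lem:mom} and~\ref{lem:low}, the error made in replacing $F$ by $\widetilde F$ is asymptotically small in $L^1(\P)$ when $\eps$, $z$ and $1/N$ are small. Moreover, $\widetilde F$ is the difference of two convex non-decreasing Lipschitz functions vanishing at $0$. By Proposition~\ref{prop:linear} and a diagonal extraction, the limiting cross bracket is a constant multiple of $Y$. The Cauchy--Schwarz inequality bounds it in absolute value by $|\rho|\sqrt c\,Y$.\hfill$\Box$

\small
\appendix
\section{Proofs of Proposition~\ref{prop:basic} and Lemma~\ref{lem:kernels}}\label{app}

\noindent{\bf Proof of Proposition~\ref{prop:basic}.} We drop the index $n$. Equation~\eqref{eq:source} is a path-dependent SDE with continuous coefficients of linear growth. So it has a weak solution, and its solutions have locally bounded moments.

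Let $\psi_k$ be the Yamada--Watanabe approximations of $x^+$. They vanish on $\R_-$, converge to $x^+$, and satisfy $0\le\psi_k'\le1$ and $0\le\psi_k''(x)\le2/(kx)$, with $\psi_k''$ compactly supported in $(0,1)$. Let $X$ and $X'$ be solutions driven by the same Brownian motion, with sources $\nu\le\nu'$ and coefficients $\sigma$ and $\sigma'$. It\^o's formula gives
\begin{equation}\label{eq:YW}
a\,\E\,\psi_k(X_t-X'_t)\le\int_0^t\pi*\E(X-X')^+(s)\,ds+\frac{Ct}k+C_kt\sup_x|\sigma(x)-\sigma'(x)|^2,
\end{equation}
where $C$ and $C_k$ depend only on $a$, $k$ and one of the two coefficients, and $C$ does not depend on $k$. Since $\pi$ is integrable, Gr\"onwall's lemma gives stability in $L^1(\P)$ under uniform convergence of the coefficient. When $\sigma=\sigma'$, it gives $X\le X'$. Pathwise uniqueness and strong existence follow, and comparison with the zero solution gives non-negativity. Increasing $\lambda$ in the equation for $X$ adds a non-positive term to \eqref{eq:YW}. This proves $(a)$.

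The solution of \eqref{eq:source} with $\sigma=0$ and $\nu=\delta_0$ has Laplace transform
\[
\frac1{az+\lambda+z\widehat\Pi(z)}=\frac1{\lambda+1/\widehat K(z)},
\]
where $K$ stands here for $K_n$. It therefore equals $R$. Hence $0\le R\le K$, and $(b)$ is the variation of constants formula. Claim $(c)$ follows by restarting \eqref{eq:source} at time $u$ and using uniqueness.\hfill$\Box$

\medskip
\noindent{\bf Proof of Lemma~\ref{lem:kernels}.} The functions $K_n$ are non-increasing and converge in $L^1_{loc}$ to a continuous limit. So they converge locally uniformly on $(0,+\infty)$. It follows that $K_n(0)\to+\infty$, that $q_n\to+\infty$, and that $q_n^{-1}\int_0^\eps K_n^2\to1$ for every $\eps>0$. The convergence of $R_n$ is the continuity of resolvents in $L^1_{loc}$ (see~\cite[Theorem 2.3.1]{GLS}). Since $0\le R_n\le K_n$, for $0<\eps'\le\eps$,
\[
\Big(1-\lambda\int_0^{\eps'}K_n\Big)\|K_n\|_{L^2(0,\eps')}\le\|R_n\|_{L^2(0,\eps)}\le\|K_n\|_{L^2(0,\eps)}.
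\]
Letting $n\to+\infty$, then $\eps'\to0$, gives \eqref{eq:dirac}.

Finally, $a_n+\widehat\Pi_n(z)=1/(z\widehat K_n(z))\to z^{\alpha-1}=\widehat\Pi(z)$ for $z>0$. Hence $\int_0^t\Pi_n\to\int_0^t\Pi$ for all $t$. As the functions $\Pi_n$ are non-increasing and convex, $\Pi_n\to\Pi$ and $\pi_n\to\pi$ locally uniformly on $(0,+\infty)$. Scheff\'e's lemma gives the convergence of $\Pi_n$ in $L^1_{loc}$.\hfill$\Box$

\end{document}
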